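\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\heps}{\hat{\epsilon}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}

\title{Anomalous dimensions over the $p$-adics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdesselam, Chandra and Guadagni constructed a non-Gaussian self-similar random field on
$\mathbb{Q}_p^3$ together with its renormalized square, and proved that the square has an anomalous
dimension. We give a short self-contained proof of their theorem. The renormalization group is treated
as a multilinear map on Boltzmann weights in a Gaussian $L^2$ space. The estimates come from one
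application of the Cauchy--Schwarz inequality and one pointwise upper bound which is preserved by the
iteration. The argument works for every scale ratio $L=p^l$, including $L=p$, and so it also gives
invariance under the full scaling group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Wilson predicted in~\cite{Wilson} that, at the nontrivial fixed point of his hierarchical recursion,
the field $\phi$ keeps its Gaussian scaling dimension while $\phi^2$ does not. Abdesselam, Chandra and
Guadagni proved this in~\cite{ACG} for the $p$-adic version of the model of Brydges, Mitter and
Scoppola~\cite{BMS}. They removed both cut-offs from all mixed correlations of $\phi$ and $\phi^2$ and
constructed the laws of the two fields. Their result was announced in~\cite{ACG0}, and it is discussed
further in~\cite{Chandra,Abdesselam}. The purpose of this article is to give a simpler proof.

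The fixed point itself has a long history. It was constructed for Dyson's model by Bleher and
Sinai~\cite{BS1,BS2} (see the review~\cite{Bleher}), and by other methods by Collet and
Eckmann~\cite{CE1,CE2} and by Gaw\c{e}dzki and Kupiainen~\cite{GK1}, who went on to study the long
distance behaviour of correlations~\cite{GK2}. More recently Giuliani, Mastropietro, Rychkov and
Scola~\cite{GMRS} obtained an anomalous exponent for the density field of a fermionic model. For the
theorem considered here we know of no proof which takes a route different from that of~\cite{ACG}.
That route was chosen so as to be adaptable to $\mathbb{R}^3$. It goes through a Brydges--Yau
lift~\cite{BY} of the renormalization group (RG) with space-dependent couplings, norms involving nine
derivatives, an expansion to third order, and the construction of both invariant manifolds.

Here is an outline of our argument. One RG step with ratio $p$ merges $b=p^3$ boxes. It sends their
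Boltzmann weights, which are functions of one real variable, to
\[
R(h_1,\ldots,h_b)(\psi)=\mathbb{E}\prod_{i=1}^b h_i(\omega\psi+\zeta_i)\ ,
\]
where $\omega<1$ and the $\zeta_i$ are Gaussian with sum zero. We work with this multilinear map
directly and never take a logarithm. Three observations make this possible.

First, $R$ is bounded in a Gaussian $L^2$ norm with respect to any two of its arguments, provided the
others are bounded functions (Lemma~\ref{gausslem}). So the only coordinates we need are Hermite
coefficients, and the only large field information we need is a uniform bound on the weights.
Second, such a bound is easy to propagate (Lemma~\ref{stablem}). A Gaussian envelope
$e^{\eps(A-\psi^2)}$ reproduces itself outside a fixed interval because $\sum\zeta_i=0$, and inside
that interval it follows from first order perturbation theory.
Third, multilinearity takes care of the test functions. Beyond the scale of their support only one box
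differs from the bulk, so the infrared limit is a linear problem. In the ultraviolet the vacuum term
stays inside the weight. It grows by a factor $b$ per step, while quadratic errors are damped by
$\alpha^{2}$, where $\alpha$ is the mass eigenvalue. The inequality $\alpha^2>b$ then gives the
composite field by a one-step induction (Theorem~\ref{linthm}).

Several ideas are borrowed. Studying the Boltzmann weight itself, with supremum norms and Gaussian
integral norms, goes back to~\cite{CE1,CE2}, and Lemma~\ref{gausslem} is an elementary relative of
Nelson's hypercontractive estimate~\cite{Nelson}. The critical mass is found by the nested intervals
of~\cite{BS1}. The cone argument of \S\ref{fpsec} is the usual one of stable manifold
theory~\cite{Irwin}, and it is also used in~\cite{ACG}. Lemma~\ref{oplem} combines standard spectral
perturbation theory~\cite{Kato} with a discrete form of Levinson's argument~\cite{Levinson}. The idea
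of obtaining $\phi^2$ from a K{\oe}nigs type limit, the role of the inequality $\alpha^2>b$, and the
division of scales into three regimes are all due to~\cite{ACG}. The same inequality is familiar in
branching processes as the Kesten--Stigum condition~\cite{KS}.

No result from these works is assumed. We use only textbook facts: Wick's formula, the holomorphic
functional calculus, Kolmogorov's Extension Theorem, and the fact that a law on $\mathbb{R}^n$ with an
exponential moment is determined by its moments. The price of the simplification is that the proof
depends on the hierarchical structure and offers nothing for the model over $\mathbb{R}^3$.

\section{Preliminaries}

\subsection{Generalities about $p$-adics}

Fix a prime $p$. We equip $\Qp^3$ with the norm $|x|=\max_i|x_i|$ and with the Haar measure for which
$\mathbb{Z}_p^3$ has mass one. The closed balls of radius $p^n$ form a partition $\mathbb{L}_n$ of
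$\Qp^3$. Each has volume $p^{3n}$ and is the union of $p^3$ balls of $\mathbb{L}_{n-1}$. The space
$S(\Qp^3)$ of test functions consists of the real locally constant functions with compact support. The
space $S'(\Qp^3)$ of distributions is its algebraic dual, with the $\sigma$-algebra generated by the
maps $\phi\mapsto\phi(f)$.

Translations, rotations (that is, elements of $GL_3(\mathbb{Z}_p)$) and dilations $\lambda\in\Qp^\ast$
act on test functions by composition with the inverse map. For instance
$(\lambda\cdot f)(x)=f(\lambda^{-1}x)$. They act on distributions by duality, with
$(\lambda\cdot\phi)(f)=|\lambda|^3\phi(\lambda^{-1}\cdot f)$. A measure on $S'(\Qp^3)$ is scale
invariant with homogeneity $a$ under a group of dilations if it is preserved by
$\phi\mapsto|\lambda|^{a}(\lambda\cdot\phi)$ for every $\lambda$ in that group.

\subsection{Probability measures on the space of distributions}

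\begin{Lemma}\label{measlem}
Let $X_k$ be random elements of $S'(\Qp^3)$ such that every moment
$\mathbb{E}\,X_k(f_1)\cdots X_k(f_n)$ converges as $k\to\infty$. Suppose that for each $f$ there is
$t>0$ with $\limsup_k\mathbb{E}\,e^{t|X_k(f)|}<\infty$. Then the limits are the moments of a unique
probability measure on $S'(\Qp^3)$.
\end{Lemma}

\pf
The space $S(\Qp^3)$ has a countable basis $(f_i)$, and this identifies $S'(\Qp^3)$ with
$\mathbb{R}^{\mathbb{N}}$ and its product $\sigma$-algebra. By H\"older's inequality the vectors
$(X_k(f_1),\ldots,X_k(f_n))$ have an exponential moment which is bounded for large $k$. Their laws
therefore have a limit point with the prescribed moments and with an exponential moment. It is the only
law on $\mathbb{R}^n$ with these moments. Hence the laws so obtained are consistent in $n$, and
Kolmogorov's Extension Theorem gives existence and uniqueness.
\qed

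\subsection{Products of operators}

\begin{Lemma}\label{oplem}
There are absolute constants $\delta_0,C>0$ with the following property. Let $T$ be a self-adjoint
operator on a complex Hilbert space. Suppose that $1$ is a simple eigenvalue of $T$, with projection
$\Pi^0$, and that the rest of the spectrum lies in $[-\frac23,\frac23]$. Let
$\|M-T\|\le\delta\le\delta_0$.
\begin{enumerate}
\item
The spectrum of $M$ in $\{|z|\ge\frac34\}$ is a single simple eigenvalue $a$. Its spectral projection
$\Pi$ satisfies $\|\Pi-\Pi^0\|\le C\delta$ and $\|(M/a)^n-\Pi\|\le C(9/10)^n$ for all $n\ge0$.
\item
Let $M_n$ be operators, put $\tau_k=\sum_{n\ge k}\|M_n-M\|$, and suppose $\tau_0\le\delta_0$. Then
$M_{n,k}=a^{k-n}M_{n-1}\cdots M_k$ satisfies $\|M_{n,k}-(M/a)^{n-k}\|\le C\tau_k$ for $n\ge k$. As
$n\to\infty$ it converges to an operator whose range is contained in that of $\Pi$.
\end{enumerate}
\end{Lemma}

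\pf
On and outside the two circles $|z|=\frac34$ and $|z-1|=\frac16$ we have $\|(z-T)^{-1}\|\le12$. There
the Neumann series shows that $(z-M)^{-1}$ exists and is within $C\delta$ of $(z-T)^{-1}$. Integration
over the second circle gives a projection $\Pi$ within $C\delta$ of $\Pi^0$. It has rank one, so
$M\Pi=a\Pi$ with $|a|\ge\frac56$. Integration of $z^n(z-M)^{-1}$ over the first circle gives
$\|M^n(1-\Pi)\|\le C(3/4)^n$. This proves 1). For 2) we use the identity
\[
M_{n,k}=(M/a)^{n-k}+a^{-1}\sum_{i=k}^{n-1}(M/a)^{n-1-i}(M_i-M)M_{i,k}\ .
\]
Let $C_0=\sup_n\|(M/a)^n\|$. If $\delta_0$ is small, induction on $n$ gives $\|M_{n,k}\|\le2C_0$, and
the stated bound follows. By dominated convergence $M_{n,k}$ tends to
$\Pi+a^{-1}\Pi\sum_{i\ge k}(M_i-M)M_{i,k}$.
\qed

\section{Formal statement of the results}

Let $0<\eps<1$, $[\phi]=\frac{3-\eps}{4}$ and $L=p^l$ with $l\ge1$. For $r\in\mathbb{Z}$ let $\mu_{C_r}$
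be the centered Gaussian measure whose covariance has Fourier transform
$|k|^{2[\phi]-3}\one\{|k|\le L^{-r}\}$, that is,
\begin{equation}\label{coveq}
C_r(x)=\sum_{n\ge lr}p^{-2n[\phi]}\left(\one\{|x|\le p^n\}-p^{-3}\one\{|x|\le p^{n+1}\}\right)\ .
\end{equation}
Its samples are constant on balls of radius $L^r$. Put $\Lambda_s=\{|x|\le L^s\}$. Given $g>0$ and
$\mu\in\mathbb{R}$, we write $\langle\cdots\rangle_{r,s}$ for expectations under the probability measure
proportional to $e^{-V_{r,s}}{\rm d}\mu_{C_r}$, where
\[
V_{r,s}(\phi)=\int_{\Lambda_s}\left\{L^{-(3-4[\phi])r}g:\phi^4:_{C_r}(x)
+L^{-(3-2[\phi])r}\mu:\phi^2:_{C_r}(x)\right\}{\rm d}^3x
\]
and the colons denote Wick ordering. The cut-off composite field is
\[
N_r[\phi^2](j)=Z_2^{\,r}\int_{\Qp^3}\left(Y_2:\phi^2:_{C_r}(x)-Y_0L^{-2r[\phi]}\right)j(x)\,{\rm d}^3x\ .
\]
Finally, let $\bar g_\ast=(p^\eps-1)/(36L^\eps(1-p^{-3}))$.

\begin{Theorem}\label{mainthm}
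Let $\rho>0$ and $L=p^l$, $l\ge1$, be arbitrary. For all sufficiently small $\eps>0$ there exist a number
$\eta_{\phi^2}=\frac23\eps+O(\eps^{3/2})>0$ and real functions $\mu(g),Y_0(g),Y_2(g)$ on the interval
$|g-\bar g_\ast|<\rho\eps^{3/2}$ with the following property. With these parameters and with
$Z_2=L^{-\frac12\eta_{\phi^2}}$, every correlator
\[
\left\langle\phi(f_1)\cdots\phi(f_n)\,N_r[\phi^2](j_1)\cdots N_r[\phi^2](j_m)\right\rangle_{r,s}
\]
converges when $r\to-\infty$ and $s\to\infty$, jointly or in either order, to one and the same limit.
The limits, written without the subscripts $r$ and $s$, satisfy the following.

1) They are invariant under translations and rotations.

2) If all test functions are dilated by $\lambda\in p^{\mathbb{Z}}$, the correlator is multiplied by
$|\lambda|^{(3-[\phi])n+(3-2[\phi]-\frac12\eta_{\phi^2})m}$.

3) One has
$\langle\phi(\one_{\mathbb{Z}_p^3})^4\rangle-3\langle\phi(\one_{\mathbb{Z}_p^3})^2\rangle^2<0$ and
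$\langle N[\phi^2](\one_{\mathbb{Z}_p^3})^2\rangle=1$.

4) The correlators with $m=0$ are the moments of a unique probability measure $\nu_\phi$ on $S'(\Qp^3)$.
It is invariant under translations and rotations, and scale invariant under $p^{\mathbb{Z}}$ with
homogeneity $-[\phi]$.

5) The correlators with $n=0$ are the moments of a unique probability measure $\nu_{\phi^2}$ on
$S'(\Qp^3)$. It is invariant under translations and rotations, and scale invariant under
$p^{\mathbb{Z}}$ with homogeneity $-2[\phi]-\frac12\eta_{\phi^2}$.

6) The correlators, and hence $\nu_\phi$ and $\nu_{\phi^2}$, are independent of $g$.
\end{Theorem}

\begin{Remark}
This contains~\cite[Theorem 3]{ACG}, which is stated for some $\rho$, for large $L$ and for
$\lambda\in L^{\mathbb{Z}}$. The extension to $p^{\mathbb{Z}}$ was anticipated in~\cite{ACG0,ACG} and is
treated in~\cite{Chandra}, so we claim no priority for it. We have corrected two misprints in the
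original statement. There $\Qp^2$ appears for $\Qp^3$ in 4) and 5), and the outer square on the
two-point function is missing in 3). The quantity shown to be negative in~\cite{ACG} is the fourth
cumulant, as above.
\end{Remark}

\section{Definition of the RG}

\subsection{Conventions}

The model with ratio $L=p^l$ and cut-offs $(r,s)$ coincides with the model with ratio $p$ and cut-offs
$(lr,ls)$. Also, for fixed $L$, we have $\bar g_\ast=\bar g+O(\eps^2)$, where
\[
\bar g=\frac{\heps}{36(1-p^{-3})}\ ,\qquad \heps=\eps\log p\ .
\]
After increasing $\rho$ by one, it is therefore enough to treat the case
\[
L=p\ ,\qquad |g-\bar g|\le\rho\eps^{3/2}\ ,
\]
and we do so from now on. Constants $C$, and those implicit in $O(\cdot)$, depend only on $p$ and $\rho$.
We always assume that $\eps$ is small enough in terms of $p$ and $\rho$. Put
\[
b=p^3\ ,\qquad\omega=p^{-[\phi]}\ ,\qquad\sigma^2=\frac{1-1/b}{1-\omega^2}\ ,\qquad
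c=\sigma^2-1=\omega^2\sigma^2-\frac1b\ .
\]
At $\eps=0$ one has $\omega^2=c=b^{-1/2}$, and so
$\omega^2\sigma^2=b^{-1/2}+b^{-1}\le8^{-1/2}+8^{-1}<0.48$. It follows that
\begin{equation}\label{numeq}
\begin{gathered}
\omega\le\tfrac23\ ,\qquad b\omega^2\ge\tfrac52\ ,\qquad b\omega^4=p^\eps\ ,\qquad
b\omega^6\le\tfrac12\ ,\qquad 1\le\sigma^2\le2\ ,\\
\omega^2\sigma^2\le0.49\ ,\qquad 36(b-1)c^2\bar g=\heps+O(\eps^2)\ .
\end{gathered}
\end{equation}

\subsection{Functional spaces}

Let $\gamma$ be the centered Gaussian law on $\mathbb{R}$ with variance $\sigma^2$. We write
$\gamma(h)=\int h\,{\rm d}\gamma$, and $\|\cdot\|$ is the norm of the complex space $L^2(\gamma)$.
Functions which agree almost everywhere are identified. Let $H_k$ be the monic orthogonal polynomials
for $\gamma$, so that
\[
H_2(\psi)=\psi^2-\sigma^2\ ,\qquad H_4(\psi)=\psi^4-6\sigma^2\psi^2+3\sigma^4\ ,\qquad
\|H_k\|^2=k!\,\sigma^{2k}\ .
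\]
The coefficient of $H_k$ in $h$ is $[h]_k=\gamma(hH_k)/\|H_k\|^2$. For even $h$, we let $h^\perp$ be the
component of $h$ orthogonal to $1$, $H_2$ and $H_4$. In a formula between functions, $O(\delta)$ stands
for a function of norm at most $C\delta$. For an explicit positive function $\kappa$, the symbol
$O(\delta\kappa)$ stands for a function bounded pointwise by $C\delta\kappa$.

\subsection{Algebraic definition of the RG}

Let $(\zeta_1,\ldots,\zeta_b)$ be a centered Gaussian vector with covariance $\delta_{ik}-1/b$. It is
exchangeable and $\sum_i\zeta_i=0$. With $\psi_i=\omega\psi+\zeta_i$ we define the symmetric multilinear
map
\[
R(h_1,\ldots,h_b)(\psi)=\mathbb{E}\prod_{i=1}^bh_i(\psi_i)\ ,
\]
and we abbreviate
\[
Ph=R(h,1,\ldots,1)\ ,\qquad B(h,h')=R(h,h',1,\ldots,1)\ ,\qquad R(F)=R(F,\ldots,F)\ .
\]
If $\psi$ has law $\gamma$ and is independent of $\zeta$, then each $\psi_i$ has law $\gamma$. Moreover
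${\rm Cov}(\psi,\psi_i)=\omega\sigma^2$, and ${\rm Cov}(\psi_i,\psi_k)=c$ for $i\ne k$. In particular
$PH_k=\omega^kH_k$. The bulk RG transformation is
\[
RG(F)=\frac{R(F)}{Z(F)}\ ,\qquad Z(F)=\gamma(R(F))\ .
\]
It preserves evenness and positivity.

To connect $R$ with the model, attach to each ball of each $\mathbb{L}_{n+1}$ an independent copy of
$\zeta$, and give its components to the $b$ sub-balls. This defines $\zeta_\Delta$ for every ball
$\Delta$. For $\Delta\in\mathbb{L}_n$ put $\psi_\Delta=\sum_{k\ge0}\omega^k\zeta_{\Delta^{(k)}}$, where
$\Delta^{(k)}\in\mathbb{L}_{n+k}$ contains $\Delta$. Then $\psi_\Delta$ has law $\gamma$, and
$\psi_\Delta=\omega\psi_{\Delta^{(1)}}+\zeta_\Delta$. Hence, for $\Delta'\in\mathbb{L}_{n+1}$,
\begin{equation}\label{stepeq}
\mathbb{E}\Big[\prod_{\Delta\in\mathbb{L}_n,\ \Delta\subset\Delta'}h_\Delta(\psi_\Delta)\ \Big|\
\text{all variables of levels}>n\Big]=R\big((h_\Delta)_{\Delta\subset\Delta'}\big)(\psi_{\Delta'})\ ,
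\end{equation}
and the products belonging to different $\Delta'$ are conditionally independent.

By (\ref{coveq}), the field equal to $\omega^r\psi_\Delta$ on each $\Delta\in\mathbb{L}_r$ has law
$\mu_{C_r}$. Set $\alpha=Z_2\,b\omega^2$. Then, with $j$ constant on the balls of $\mathbb{L}_r$,
\begin{equation}\label{dicteq}
\begin{gathered}
V_{r,s}=\sum_{\Delta\in\mathbb{L}_r,\ \Delta\subset\Lambda_s}(gH_4+\mu H_2)(\psi_\Delta)\ ,\qquad
N_r[\phi^2](j)=\alpha^r\sum_{\Delta\in\mathbb{L}_r}j_\Delta\,(Y_2H_2(\psi_\Delta)-Y_0)\ ,\\
\phi(\one_\Delta)=(b\omega)^n\psi_\Delta\qquad\text{for }\Delta\in\mathbb{L}_n,\ n\ge r\ .
\end{gathered}
\end{equation}
The last formula holds because the fluctuations at the levels below $n$ sum to zero over $\Delta$.

\section{Preliminary estimates}

\subsection{Gaussian integration bound}

Define
\[
\kappa_2(\psi)=\exp\Big(0.495\,\frac{\psi^2}{2\sigma^2}\Big)\ ,\qquad
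\kappa_3(\psi)=\exp\Big(0.75\,\frac{\psi^2}{2\sigma^2}\Big)\ .
\]
Then $\|\kappa_2\|\le C$, and $\gamma(\kappa_3|H_k|)\le C$ for $k\le4$.

\begin{Lemma}\label{gausslem}
For $k=2$ and $k=3$ one has the pointwise bound
\[
|R(h_1,\ldots,h_b)|\le C\kappa_k\prod_{i\le k}\|h_i\|\prod_{i>k}\|h_i\|_\infty\ .
\]
\end{Lemma}

\pf
Fix $\psi$ and let $\varrho$ be the density of $(\psi_1,\ldots,\psi_k)$ with respect to
$\gamma^{\otimes k}$. Bound the factors with $i>k$ by their suprema and apply the Cauchy--Schwarz
inequality. It remains to show that $\|\varrho\|_{L^2(\gamma^{\otimes k})}\le C\kappa_k(\psi)$.

In one dimension, the density of the Gaussian law with mean $y$ and variance $v\in(0,2)$ with respect to
the standard one has squared $L^2$ norm $(v(2-v))^{-1/2}e^{y^2/(2-v)}$. The vector
$(\psi_1,\ldots,\psi_k)/\sigma$ has mean $\sqrt k\,\omega\psi/\sigma$ and variance $(1-k/b)/\sigma^2$ in
the direction of $(1,\ldots,1)$. In the orthogonal directions it is independent of that component, and
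has mean zero and variance $1/\sigma^2$. All these variances lie in $[\frac5{16},1]$. Put
$t=\omega^2\sigma^2$, so that $\sigma^2=t+1-1/b$. We obtain
\[
\|\varrho\|^2_{L^2(\gamma^{\otimes k})}\le C\exp\Big(\frac{k\omega^2\psi^2}{2\sigma^2-1+k/b}\Big)
=C\exp\Big(\frac{kt}{1+2t+(k-2)/b}\cdot\frac{\psi^2}{\sigma^2}\Big)\ .
\]
Since $t\le0.49$, the first fraction on the right is at most $0.495$ for $k=2$ and at most $0.75$ for
$k=3$.
\qed

Since $\|h\|\le\|h\|_\infty$, the bound with $\kappa_2$ also holds when only one argument is measured in
$L^2$. In particular $R$ is Lipschitz for the $L^2$ norm on uniformly bounded sets of functions.

\subsection{Three Wick contractions}

\begin{Lemma}\label{wicklem}
One has $[B(H_4,H_4)]_4=72\,\omega^4c^2$, $[B(H_2,H_4)]_2=12\,\omega^2c^2$ and $[B(H_4,H_4)]_0=24\,c^4$.
\end{Lemma}

\pf
Let $\psi$ have law $\gamma$. Then $\|H_k\|^2\,[B(H_m,H_n)]_k=\mathbb{E}\,H_k(\psi)H_m(\psi_1)H_n(\psi_2)$.
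By Wick's formula this is a sum over pairings with no line from a vertex to itself. The three cases give
$\frac{(4!)^3}{(2!)^3}(\omega\sigma^2)^4c^2$, $4!\,(\omega\sigma^2)^2c^2$ and $4!\,c^4$ respectively.
\qed

\subsection{The stability bound}

The ratio $\bar g/\eps$ is a positive constant. So we can fix $A\ge2$, depending only on $p$, such that
\begin{equation}\label{Aeq}
g'H_4(\psi)+\mu'H_2(\psi)\ge\eps(\psi^2-A+2)\qquad\text{for all }\psi\in\mathbb{R},\ \
g'\in[\tfrac12\bar g,2\bar g],\ \ \mu'\in[-\eps,\eps]\ .
\end{equation}
Let
\[
W(\psi)=e^{\eps(A-\psi^2)}\le2\ ,\qquad I=[-\sqrt{bA},\sqrt{bA}]\ .
\]
The interval $I$ does not depend on $\eps$, so $\kappa_2\le C$ on $I$.

\begin{Lemma}\label{stablem}
If $F$ is a complex function with $|F|\le W$, and $Z\ge e^{-\eps}$, then $|R(F)|/Z\le W$ outside $I$.
\end{Lemma}

\pf
Since $\sum\zeta_i=0$, we have $\sum\psi_i^2\ge b\omega^2\psi^2\ge2\psi^2$. Thus
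$|R(F)|/Z\le e^{\eps(bA+1-2\psi^2)}$. For $\psi^2\ge bA$ this is at most $e^{\eps(1-\psi^2)}\le W$.
\qed

\section{The main estimates on a single RG step}

Let $\cD^+$ be the set of even functions $F$ such that
\[
0\le F\le W\ ,\qquad\gamma(F)=1\ ,\qquad|[F]_4+\bar g|\le(\rho+1)\eps^{3/2}\ ,\qquad
\|F^\perp\|\le\eps^{7/4}\ .
\]
Let $\cD$ be the subset where also $|[F]_2|\le\eps^{7/4}$. It is closed in $L^2(\gamma)$. For $F\in\cD$
we have
\begin{equation}\label{xieq}
F-1=-\bar gH_4+O(\eps^{3/2})=O(\eps)\ .
\end{equation}

\subsection{Expansion to second order}

\begin{Lemma}\label{explem}
For $F_2,\ldots,F_b\in\cD\cup\{1\}$ and $h\in L^2(\gamma)$,
\[
R(h,F_2,\ldots,F_b)=Ph+O(\eps\|h\|\kappa_2)=Ph+\sum_{i=2}^bB(h,F_i-1)+O(\eps^2\|h\|\kappa_3)\ .
\]
\end{Lemma}

\pf
Write $\xi_i=F_i-1$, and evaluate each function at its own variable $\psi_i$. Then
\[
\prod_iF_i=1+\sum_i\xi_i\prod_{k>i}F_k=1+\sum_i\xi_i+\sum_{i<k}\xi_i\xi_k\prod_{n>k}F_n\ .
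\]
Now apply Lemma~\ref{gausslem}, with $\|\xi_i\|\le C\eps$ and $\|F_i\|_\infty\le2$.
\qed

\begin{Lemma}\label{difflem}
Let $F,\tilde F\in\cD\cup\{1\}$, $D=F-\tilde F$ and $D'=RG(F)-RG(\tilde F)$. Then $Z(F)=1+O(\eps^2)$,
$Z(F)-Z(\tilde F)=O(\eps\|D\|)$, and
\begin{align}
D'&=bPD+O(\eps\|D\|\kappa_2)\ ,\label{firsteq}\\
[D']_4&=p^\eps[D]_4+\tbinom b2[B(D,F+\tilde F-2)]_4+O(\eps^2\|D\|)\ .\label{secondeq}
\end{align}
\end{Lemma}

\pf
Replacing one argument at a time, we write $R(F)-R(\tilde F)$ as a sum of $b$ terms. The $i$-th term has
one argument $D$, $i-1$ arguments $F$ and $b-i$ arguments $\tilde F$. By Lemma~\ref{explem},
\[
R(F)-R(\tilde F)=bPD+O(\eps\|D\|\kappa_2)=bPD+\tbinom b2B(D,F+\tilde F-2)+O(\eps^2\|D\|\kappa_3)\ .
\]
Since $\gamma(PD)=\gamma(D)=0$, this gives $Z(F)-Z(\tilde F)=O(\eps\|D\|)$. Comparison with the constant
function $1$ gives $Z=1+O(\eps^2)$ and $RG=1+O(\eps\kappa_2)$ on $\cD\cup\{1\}$. In particular
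$[RG(\tilde F)]_4=O(\eps)$. Both formulas now follow from
\[
Z(F)\,D'=R(F)-R(\tilde F)-(Z(F)-Z(\tilde F))\,RG(\tilde F)\ .
\]
\qed

By Lemma~\ref{wicklem} and (\ref{numeq}), the coefficient which drives the quartic coupling is
\begin{equation}\label{betaeq}
\tbinom b2[B(H_4,H_4)]_4=36\,p^\eps(b-1)c^2=\heps/\bar g+O(\eps)\ .
\end{equation}

\subsection{Stability of the domain}

\begin{Proposition}\label{invprop}
Let $F\in\cD$ and $F'=RG(F)$. Then $F'\in\cD^+$, $[F']_2=b\omega^2[F]_2+O(\eps^2)$, and $F'\le W-\eps$ on
$I$.
\end{Proposition}

\pf
We use Lemma~\ref{difflem} with $\tilde F=1$. By (\ref{firsteq}), $F'=1+bP(F-1)+O(\eps^2\kappa_2)$. This
gives the formula for $[F']_2$, and also
$\|(F')^\perp\|\le b\omega^6\|F^\perp\|+C\eps^2\le\eps^{7/4}$.

Put $u=-[F]_4$ and $u'=-[F']_4$. Since $F-1=-uH_4+O(\eps^{7/4})$, formulas (\ref{secondeq}) and
(\ref{betaeq}) give $u'=(1+\heps)u-\heps u^2/\bar g+O(\eps^{11/4})$. As $(u-\bar g)^2=O(\eps^3)$, this
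reads
\[
u'-\bar g=(1-\heps)(u-\bar g)+O(\eps^{11/4})\ .
\]
The error is smaller than $\heps(\rho+1)\eps^{3/2}$, so $|u'-\bar g|\le(\rho+1)\eps^{3/2}$.

By (\ref{xieq}) and Lemma~\ref{gausslem}, $bP(F-1)=-p^\eps\bar gH_4+O(\eps^{3/2}\kappa_2)$. Hence on $I$,
using (\ref{Aeq}),
\[
F'\le1-\bar gH_4+C\eps^{3/2}\le1+\eps(A-\psi^2)-\eps\le W-\eps\ .
\]
Outside $I$ we have $F'\le W$ by Lemma~\ref{stablem}.
\qed

\subsection{Expanding and contracting directions}

For even $D$ with $\gamma(D)=0$ put
\[
\|D\|_{\rm s}=\max\{|[D]_4|,\ \eps^{-1/4}\|D^\perp\|\}\ ,\qquad\|D\|_{\rm u}=\eps^{-1/4}|[D]_2|\ ,\qquad
\|D\|_\diamond=\max\{\|D\|_{\rm s},\|D\|_{\rm u}\}\ .
\]
Then $\|D\|\le C\|D\|_\diamond$, and $\cD$ has diameter at most $C\eps^{3/2}$ for $\|\cdot\|_\diamond$.

\begin{Proposition}\label{coneprop}
For $F,\tilde F\in\cD$, with $D$ and $D'$ as in Lemma~\ref{difflem},
\[
\|D'\|_{\rm s}\le(1-\tfrac12\heps)\|D\|_\diamond\ ,\qquad
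\|D'\|_{\rm u}\ge\tfrac52\|D\|_{\rm u}-\tfrac12\|D\|_\diamond\ .
\]
\end{Proposition}

\pf
By (\ref{firsteq}),
\[
\|D'\|_{\rm u}\ge b\omega^2\|D\|_{\rm u}-C\eps^{3/4}\|D\|_\diamond\ ,\qquad
\eps^{-1/4}\|(D')^\perp\|\le(b\omega^6+C\eps^{3/4})\|D\|_\diamond\ .
\]
Next insert $D=[D]_4H_4+O(\eps^{1/4}\|D\|_\diamond)$ and $F+\tilde F-2=-2\bar gH_4+O(\eps^{3/2})$ in
(\ref{secondeq}). With (\ref{betaeq}) this gives
\[
[D']_4=(p^\eps-2\heps)[D]_4+O(\eps^{5/4}\|D\|_\diamond)=(1-\heps)[D]_4+O(\eps^{5/4}\|D\|_\diamond)\ .
\]
The proposition follows from these estimates and (\ref{numeq}).
\qed

\section{The infrared fixed point}\label{fpsec}

The bare weight and its iterates are
\[
F_0=\frac{e^{-gH_4-\mu H_2}}{\gamma(e^{-gH_4-\mu H_2})}\ ,\qquad F_{n+1}=RG(F_n)\ ,\qquad Z_n=Z(F_n)\ .
\]

\begin{Proposition}\label{fpprop}
There is a fixed point $F_\ast\in\cD$ of $RG$ with the following property. For every $g$ with
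$|g-\bar g|\le\rho\eps^{3/2}$ there is $\mu(g)\in[-2\eps^{7/4},2\eps^{7/4}]$ such that, for $\mu=\mu(g)$
and all $n\ge0$,
\[
F_n\in\cD\ ,\qquad\|F_n-F_\ast\|\le C\eps^{3/2}(1-\tfrac12\heps)^n\ .
\]
\end{Proposition}

\pf
Let $|\mu|\le2\eps^{7/4}$ and $V=gH_4+\mu H_2$. By (\ref{Aeq}) we have $e^{-V}\le e^{-2\eps}W$, and by
Jensen's inequality $\gamma(e^{-V})\ge1$. Also $|e^{-V}-1+V|\le V^2$, because $e^{-V}\le2$. Therefore
\begin{equation}\label{bareeq}
F_0\le W\ ,\qquad F_0=1-gH_4-\mu H_2+O(\eps^2(1+\psi^8))\ .
\end{equation}
Thus $F_0\in\cD^+$ and $[F_0]_2=-\mu+O(\eps^2)$. Moreover $F_0$ depends continuously on $\mu$.

Let $J=[-\eps^{7/4},\eps^{7/4}]$. There is a closed interval $J_0$ which $\mu\mapsto[F_0]_2$ maps onto
$J$. Suppose that $J_n$ is a closed interval on which $F_0,\ldots,F_n\in\cD$, and which
$\mu\mapsto[F_n]_2$ maps onto $J$. On $J_n$ the function $F_{n+1}$ is continuous in $\mu$. By
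Proposition~\ref{invprop} it belongs to $\cD^+$, and $[F_{n+1}]_2$ takes values beyond both ends of $J$.
So some closed interval $J_{n+1}\subset J_n$ is mapped onto $J$ by $\mu\mapsto[F_{n+1}]_2$. We choose
$\mu(g)\in\bigcap_nJ_n$.

Now let $(F_n)$ and $(\tilde F_n)$ be any two orbits which stay in $\cD$, and put $D_n=F_n-\tilde F_n$.
If $\|D_n\|_{\rm u}>\|D_n\|_{\rm s}$ for some $n$, then Proposition~\ref{coneprop} gives
$\|D_{n+1}\|_{\rm u}\ge2\|D_n\|_{\rm u}>\|D_{n+1}\|_{\rm s}$. The same then holds at all later steps, which
is impossible because $\cD$ is bounded. Hence $\|D_n\|_\diamond=\|D_n\|_{\rm s}$ for all $n$, and
Proposition~\ref{coneprop} gives
\[
\|D_n\|\le C\eps^{3/2}(1-\tfrac12\heps)^n\ .
\]
The choice $\tilde F_n=F_{n+k}$ shows that $F_n$ converges at this rate to some $F_\ast\in\cD$, which is
a fixed point by continuity. The choice of the orbits of two values of $g$ shows that $F_\ast$ does not
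depend on $g$.
\qed

From now on $\mu=\mu(g)$ and $Z_\ast=Z(F_\ast)$.

\section{Partial linearization}

\subsection{The two leading eigenvalues}

Define operators on $L^2(\gamma)$ by
\[
Q_nh=\frac{R(h,F_n,\ldots,F_n)}{Z_n}\ ,\qquad Qh=\frac{R(h,F_\ast,\ldots,F_\ast)}{Z_\ast}\ .
\]
They preserve parity and reality, and they satisfy $Q_nF_n=F_{n+1}$ and $QF_\ast=F_\ast$.
Lemmas~\ref{gausslem} and~\ref{difflem} give $\|Q_n-Q\|\le C\|F_n-F_\ast\|$. So by
Proposition~\ref{fpprop},
\begin{equation}\label{sumeq}
\|Q_n-Q\|\le C\eps^{3/2}\ ,\qquad\sum_{n\ge0}\|Q_n-Q\|\le C\eps^{1/2}\ .
\end{equation}
Lemma~\ref{explem} and (\ref{xieq}) give $\|Q-P\|\le C\eps$ and, for $k=0,2$,
\begin{equation}\label{Qeq}
[Qh]_k=\omega^k[h]_k-(b-1)\bar g\,[B(h,H_4)]_k+O(\eps^{3/2}\|h\|)\ .
\end{equation}

We apply Lemma~\ref{oplem} with $T=P$, $M=Q$ and $M_n=Q_n$. Here $a=1$, because $QF_\ast=F_\ast$. The
spectral projection has the form $h\mapsto\pi(h)F_\ast$ for a linear form $\pi$, and
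\begin{equation}\label{pieq}
\|Q^n\|\le C\ ,\qquad\gamma\circ Q^n\longrightarrow\pi\ ,\qquad\pi\circ Q=\pi\ ,\qquad
\|\pi-\gamma\|\le C\eps\ .
\end{equation}
The next lemma produces the second even eigenvalue, together with the bare observable that corresponds
to it.

\begin{Lemma}\label{eiglem}
There are a real number $\theta=\omega^2(1-\frac13\heps+O(\eps^{3/2}))$ and a function
$v_\ast=H_2+O(\eps)$, both independent of $g$, with the following property. For each $g$ there exist
$y_0,y_2\in[-2,2]$ such that the functions
\[
v_0=F_0\,(y_2H_2-y_0)\ ,\qquad v_{n+1}=\theta^{-1}Q_nv_n
\]
satisfy $\|v_n\|\le C$ and $v_n\to v_\ast$.
\end{Lemma}

\pf
On the space of even functions with $\gamma(h)=0$ consider the operators
\[
\hat Q_nh=Q_nh-\gamma(Q_nh)F_{n+1}\ ,\qquad\hat Qh=Qh-\gamma(Qh)F_\ast\ .
\]
On this space $\gamma(Ph)=0$, so $\gamma(Q_nh)$ and $\gamma(Qh)$ are $O(\eps\|h\|)$. Hence
$\|\hat Q-P\|\le C\eps$, and $\sum_n\|\hat Q_n-\hat Q\|\le C\eps^{1/2}$. We apply Lemma~\ref{oplem} to
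$\omega^{-2}P$, $\omega^{-2}\hat Q$ and $\omega^{-2}\hat Q_n$. It gives a leading eigenvalue $\theta$ of
$\hat Q$ with an eigenvector $\hat v=H_2+O(\eps)$, which we normalize by $[\hat v]_2=1$. By uniqueness both
are real. By (\ref{Qeq}), Lemma~\ref{wicklem} and (\ref{numeq}),
\[
\theta=[Q\hat v]_2-\gamma(Q\hat v)[F_\ast]_2=\omega^2\big(1-12(b-1)c^2\bar g\big)+O(\eps^{3/2})
=\omega^2\big(1-\tfrac13\heps+O(\eps^{3/2})\big)\ .
\]

Let $\hat v_0=F_0\,(H_2-\gamma(F_0H_2))$ and $\hat v_{n+1}=\theta^{-1}\hat Q_n\hat v_n$. By (\ref{bareeq})
we have $\hat v_0=\hat v+O(\eps)$. So Lemma~\ref{oplem} 2) shows that $\hat v_n=\hat v+O(\eps^{1/2})$ for
all $n$, and that $\hat v_n\to\varkappa\hat v$ for some real $\varkappa=1+O(\eps^{1/2})$. Put
$a_n=\gamma(Q_n\hat v_n)=O(\eps)$ and
\[
v_n=\varkappa^{-1}\Big(\hat v_n-F_n\sum_{k\ge0}\theta^ka_{n+k}\Big)\ .
\]
From $Q_n\hat v_n=\theta\hat v_{n+1}+a_nF_{n+1}$ and $Q_nF_n=F_{n+1}$ we get $Q_nv_n=\theta v_{n+1}$. The
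function $v_0$ has the required form, with $y_2=\varkappa^{-1}$ and $y_0=O(\eps)$. Finally $v_n$ tends to
$v_\ast=\hat v-(1-\theta)^{-1}\gamma(Q\hat v)F_\ast$, which does not involve $g$.
\qed

We now fix the parameters of the composite field. Define $\eta_{\phi^2}$ by
$\theta=\omega^2p^{-\frac12\eta_{\phi^2}}$, and let $Z_2=p^{-\frac12\eta_{\phi^2}}$. Then
\begin{equation}\label{alphaeq}
\eta_{\phi^2}=\tfrac23\eps+O(\eps^{3/2})\ ,\qquad\alpha=b\theta\ ,\qquad
\alpha^2=b\,p^{\eps-\eta_{\phi^2}}=b\,p^{\frac13\eps+O(\eps^{3/2})}\ .
\end{equation}
We take $Y_0=y_0$ and $Y_2=y_2$. In \S\ref{lastsec} both will be multiplied by a positive constant
independent of $g$, which affects nothing but the normalization.

\subsection{The K{\oe}nigs limit}

For $w\in\mathbb{C}$ define functions of $\psi$ by
\[
G_0(w)=F_0\,e^{w(y_2H_2-y_0)}\ ,\qquad G_{n+1}(w)=\frac{R(G_n(w/\alpha))}{Z_n}\ .
\]
Thus $G_n(w)$ is the result of $n$ steps applied to a bare weight with a source of strength
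$\alpha^{-n}w$, and $G_n(0)=F_n$. The normalizing constants are those of the bulk and do not depend on
$w$.

\begin{Theorem}\label{linthm}
Let $|w|\le\eps^{3/2}$. Then $|G_n(w)|\le W$ for all $n$, and $G_n(w)$ converges in $L^2(\gamma)$ to a
function $\Psi(w)$ which is independent of $g$. Moreover $\|\Psi(w)-F_\ast-wv_\ast\|\le\eps^{-3/2}|w|^2$.
\end{Theorem}

\pf
We use the norm $\|h\|_\ast=\sup_{n\ge0}\|Q^nh\|$. By (\ref{pieq}) it satisfies
$\|h\|\le\|h\|_\ast\le C\|h\|$, and clearly $\|Qh\|_\ast\le\|h\|_\ast$. Put $\vartheta=p^{-\eps/4}$. By
(\ref{alphaeq}), for any fixed $C$ and small $\eps$,
\begin{equation}\label{gapeq}
b+C\eps^{3/2}\le\vartheta\alpha^2\ .
\end{equation}
In particular $\|bQ_nh\|_\ast\le\vartheta\alpha^2\|h\|_\ast$, by (\ref{sumeq}). Also, let $F,G,\tilde G$
be bounded in modulus by $W$. Replacing one argument at a time and using Lemma~\ref{gausslem}, we get
\begin{equation}\label{lineq}
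\|R(G)-R(\tilde G)-bR(G-\tilde G,F,\ldots,F)\|\le C\|G-\tilde G\|\,\big(\|G-F\|+\|\tilde G-F\|\big)\ .
\end{equation}

Let $E_n(w)=G_n(w)-F_n-wv_n$. We prove by induction on $n$ that, for all $|w|\le\eps^{3/2}$,
\begin{equation}\label{indeq}
|G_n(w)|\le W\ ,\qquad\|E_n(w)\|_\ast\le\eps^{-3/2}|w|^2\ .
\end{equation}
For $n=0$ we apply (\ref{Aeq}) with $\mu'=\mu-y_2\Re w$. This gives
$|G_0(w)|\le e^{-2\eps+|y_0w|}W\le W$. Taylor's formula in $w$ then gives
$|E_0(w)|\le|w|^2(y_2H_2-y_0)^2$, so $\|E_0(w)\|_\ast\le C|w|^2$.

Assume (\ref{indeq}) for $n$, and put $G=G_n(w/\alpha)$. Then $\|G-F_n\|\le C|w|$, with $C$ independent
of $n$. Apply (\ref{lineq}) with $\tilde G=F=F_n$. Since $bQ_nv_n=\alpha v_{n+1}$, we find
\[
E_{n+1}(w)=bQ_nE_n(w/\alpha)+O(|w|^2)\ ,\qquad\text{whence}\qquad
\|E_{n+1}(w)\|_\ast\le(\vartheta\eps^{-3/2}+C)|w|^2\ .
\]
This is at most $\eps^{-3/2}|w|^2$, because $1-\vartheta$ is of order $\eps$. On $I$,
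Lemma~\ref{gausslem} gives $|G_{n+1}(w)-F_{n+1}|\le C\|G-F_n\|\le\eps$, and Proposition~\ref{invprop}
gives $F_{n+1}\le W-\eps$. Outside $I$ we use Lemma~\ref{stablem}. Thus $|G_{n+1}(w)|\le W$, and
(\ref{indeq}) is proved.

Now let $\tilde G_n$ be the sequence associated with a second value of $g$, possibly the same one, and put
\[
d(w)=\limsup_{n,k\to\infty}\|G_n(w)-\tilde G_k(w)\|_\ast\ .
\]
For both values of $g$, the functions $F_n+wv_n$ tend to $F_\ast+wv_\ast$. So (\ref{indeq}) gives
$d(w)\le2\eps^{-3/2}|w|^2$. It also shows that $G_n(w)$ and $\tilde G_k(w)$ are within $C\eps^{3/2}$ of
$F_\ast$. For both values of $g$ we have $Z_n\to Z_\ast$. Hence (\ref{lineq}) with $F=F_\ast$, together
with (\ref{gapeq}), gives
\[
d(w)\le(b+C\eps^{3/2})\,d(w/\alpha)\le\vartheta\alpha^2d(w/\alpha)\ .
\]
Iterating, we get $d(w)\le2\vartheta^n\eps^{-3/2}|w|^2$ for every $n$, so $d(w)=0$. Thus $G_n(w)$ is a
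Cauchy sequence, and its limit is independent of $g$. The last bound follows from (\ref{indeq}).
\qed

\section{Control of the deviation from the bulk}

Fix integers $q_-\le q_+$. Let $f$ and $j$ be complex test functions which are supported in
$\Lambda_{q_+}$ and constant on the balls of $\mathbb{L}_{q_-}$. For $r\le q_-$ and $s\ge q_+$ consider
\[
\cS_{r,s}(f,j)=\left\langle\exp\big(\phi(f)+N_r[\phi^2](j)\big)\right\rangle_{r,s}\ .
\]
Since $g>0$, this is an entire function on the finite-dimensional space of such pairs $(f,j)$.

\begin{Proposition}\label{genprop}
Suppose $\|j\|_\infty\le\alpha^{-q_-}\eps^{3/2}$. Then $\cS_{r,s}(f,j)$ is bounded uniformly in $r$, $s$
and $j$, and locally uniformly in $f$. It converges when $r\to-\infty$ with $s$ fixed, when $s\to\infty$
with $r$ fixed, and when both limits are taken jointly. The joint limit $\cS(f,j)$ is independent of
$g$, and
\begin{equation}\label{uniteq}
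\cS(t\one_{\mathbb{Z}_p^3},w\one_{\mathbb{Z}_p^3})=\pi\big(e^{t\psi}\Psi(w)\big)\qquad
\text{for }t\in\mathbb{C},\ |w|\le\eps^{3/2}\ .
\end{equation}
\end{Proposition}

\pf
We write $\cS_{r,s}$ as a ratio of Gaussian integrals, with the weight $F_0$ on each ball of
$\mathbb{L}_r$ in $\Lambda_s$. We integrate one level at a time by (\ref{stepeq}). In passing from level
$n$ to level $n+1$ we divide by $Z_{n-r}$ for each new ball, in both numerator and denominator. In the
denominator each ball of level $n$ then carries $F_{n-r}$, and the final value is $\gamma(F_{s-r})=1$. It
remains to follow the numerator.

{\em The ultraviolet regime.} By (\ref{dicteq}) a ball $\Delta\in\mathbb{L}_r$ carries
$G_0(\alpha^rj_\Delta)$. The factor $e^{\phi(f)}$ is a function of the variables of level $q_-$, so it
plays no part in the first $q_--r$ steps. After these steps a ball $\Delta\in\mathbb{L}_{q_-}$ carries
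\[
\exp\big((b\omega)^{q_-}f_\Delta\psi\big)\ G_{q_--r}(\alpha^{q_-}j_\Delta)\ .
\]
By Theorem~\ref{linthm} and the Gaussian decay of $W$, these functions are bounded uniformly in $r$, $j$
and $\psi$, and locally uniformly in $f$. As $r\to-\infty$ they converge in measure, hence in
$L^2(\gamma)$, to limits independent of $g$.

{\em The middle regime.} The next $q_+-q_-$ steps consist of a fixed finite number of applications of
$R$, and of divisions by numbers which are close to $1$ and tend to $Z_\ast$. These operations preserve
uniform boundedness, and by Lemma~\ref{gausslem} they preserve convergence. So the ball $\Lambda_{q_+}$
carries a uniformly bounded function $U_r$, which converges in $L^2(\gamma)$ to a function $U$
independent of $g$.

{\em The infrared regime.} At each level $n\ge q_+$, every ball other than $\Lambda_n$ carries $F_{n-r}$.
The remaining steps are therefore linear, and
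\[
\cS_{r,s}(f,j)=\gamma\big(Q_{s-r-1}\cdots Q_{q_+-r}\,U_r\big)\ .
\]
By Lemma~\ref{oplem} 2) this is bounded, and it converges as $s\to\infty$ for fixed $r$. The same lemma
shows that
\[
\sup_{s\ge q_+}\big|\cS_{r,s}(f,j)-\gamma(Q^{s-q_+}U)\big|\le C\|U_r-U\|+C\|U_r\|\sum_{n\ge q_+-r}\|Q_n-Q\|\ ,
\]
and the right-hand side tends to zero as $r\to-\infty$. By (\ref{pieq}) the joint limit exists and
equals $\pi(U)$. Formula (\ref{uniteq}) is the case $q_-=q_+=0$.
\qed

\section{Construction of the limit measures and invariance properties}

Any finite set of test functions is covered by Proposition~\ref{genprop} for suitable $q_\pm$. The
correlators are derivatives of $\cS_{r,s}$ at the origin. By Cauchy's formula and dominated convergence,
they converge in each of the three senses of that proposition. Since the joint limit and the inner limits
exist, both iterated limits exist and are equal to the joint one. The limits do not depend on $g$. This
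proves the convergence statement of Theorem~\ref{mainthm}, and Part 6).

A rotation, or a translation by $y$ with $|y|\le p^s$, permutes the balls of each $\mathbb{L}_n$,
preserves inclusions, and fixes $\Lambda_s$. So it leaves $\cS_{r,s}$ unchanged, and Part 1) follows.
Multiplication by $p$ maps $\mathbb{L}_{n+1}$ onto $\mathbb{L}_n$ and preserves inclusions. So
(\ref{dicteq}) gives
\[
\cS_{r,s}(p\cdot f,p\cdot j)=\cS_{r+1,s+1}\big((b\omega)^{-1}f,\alpha^{-1}j\big)\ .
\]
Since $(b\omega)^{-1}=|p|^{3-[\phi]}$ and $\alpha^{-1}=|p|^{3-2[\phi]-\frac12\eta_{\phi^2}}$, Part 2)
follows.

Finally we apply Lemma~\ref{measlem} to $\phi$ and to $N_{-k}[\phi^2]$ under
$\langle\cdots\rangle_{-k,k}$. The exponential moments are bounded by Proposition~\ref{genprop} and the
inequality $e^{|x|}\le e^x+e^{-x}$. This gives the existence and uniqueness of $\nu_\phi$ and
$\nu_{\phi^2}$. By uniqueness they inherit the symmetries in 1) and 2) from their moments. This proves
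Parts 4) and 5).

\section{Nontriviality and proof of existence of anomalous dimension}\label{lastsec}

Only Part 3) is left. We write $X=\phi(\one_{\mathbb{Z}_p^3})$ and $N=N[\phi^2](\one_{\mathbb{Z}_p^3})$.

\subsection{The four-point function of the elementary field}

Differentiating (\ref{uniteq}) in $t$ at $w=0$, we get $\langle h(X)\rangle=\pi(hF_\ast)$ for every
polynomial $h$. Hence
\[
\langle X^4\rangle-3\langle X^2\rangle^2=\langle H_4(X)\rangle-3\langle H_2(X)\rangle^2
\le\pi(H_4)+\pi(H_4\xi)\ ,\qquad\text{where }\xi=F_\ast-1\ .
\]
By (\ref{pieq}), (\ref{Qeq}) and Lemma~\ref{wicklem},
\[
(1-\omega^4)\,\pi(H_4)=\pi((Q-P)H_4)=\gamma((Q-P)H_4)+O(\eps^2)=-24(b-1)c^4\bar g+O(\eps^{3/2})\ .
\]
Next, $\|\xi\|_\infty\le1$ and $\|\xi\|\le C\eps$ imply
$\|H_4\xi\|\le C\|\xi\|_{L^4(\gamma)}\le C\eps^{1/2}$. So by (\ref{pieq}) and (\ref{xieq}),
\[
\pi(H_4\xi)=\gamma(H_4\xi)+O(\eps^{3/2})=-24\sigma^8\bar g+O(\eps^{3/2})\ .
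\]
Altogether $\langle X^4\rangle-3\langle X^2\rangle^2\le-24\bar g+C\eps^{3/2}<0$.

\subsection{The two-point function of the composite field}

We differentiate (\ref{uniteq}) in $w$ at $w=0$, with $t=i$. By Cauchy's formula, Theorem~\ref{linthm},
Lemma~\ref{eiglem} and (\ref{pieq}),
\[
\lim_{r,s}\left\langle e^{iX}N_r[\phi^2](\one_{\mathbb{Z}_p^3})\right\rangle_{r,s}
=\pi(e^{i\psi}v_\ast)=\gamma(e^{i\psi}H_2)+O(\eps)=-\sigma^4e^{-\sigma^2/2}+O(\eps)\ne0\ .
\]
The Cauchy--Schwarz inequality, applied before the limit, gives
$\langle N^2\rangle\ge|\pi(e^{i\psi}v_\ast)|^2>0$. The number $\langle N^2\rangle$ does not depend on
$g$. We multiply $Y_0$ and $Y_2$ by $\langle N^2\rangle^{-1/2}$. This makes the two-point function equal
to one and preserves all the other conclusions. Thus the composite field is nonzero, and its scaling
dimension exceeds $2[\phi]$ by $\frac12\eta_{\phi^2}=\frac13\eps+O(\eps^{3/2})$. Theorem~\ref{mainthm}
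is proved.
\qed

\end{document}
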